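\documentclass[final]{aipproc}
\layoutstyle{8x11double}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newtheorem{lem}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Faster Matrix Elements for Multi-Particle Event Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
We present algorithms which lower the exponential cost of complete
tree-level matrix elements, including spin correlations, widths and
non-resonant diagrams, in any model with polynomial interactions. For $n$
gluons the exact color sum takes $O(n^2 9^n)$ operations, compared to the
earlier bound $O(17^n)$, and a single amplitude takes $O(n^2 2^n)$. Any
number of identical fermions can be included. For the exact sum over both
colors and helicities, the growth factor falls from 33 to 17 per gluon
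and from 13 to 7 per quark. For gluons we also prove that this sum can be
estimated to any fixed relative accuracy, at any non-singular phase space
point, in $O(2.96^n)$ operations. This is asymptotically less than the
usual recursion spends on one amplitude.
\end{abstract}

\maketitle

\section{Introduction}

The high-luminosity phase of the LHC calls for large samples of events
with many jets and long decay chains, and the price of such samples rises
steeply with the number $n$ of external particles. In MadGraph/MadEvent,
processes with ten external particles were brought within reach by keeping
only the diagrams of a chosen decay chain~\cite{MG08}. This line of work
continues in MadSpin~\cite{MadSpin,MadSpin2} and MadGraph7~\cite{MG7}. The
alternative, which keeps every diagram, is to build the amplitude from
off-shell currents~\cite{BG}, as in ALPHA~\cite{ALPHA},
Helac~\cite{Helac}, Comix~\cite{DHM,Comix} and
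pyAmpliCol~\cite{pyAmpliCol}.

For fixed colors and helicities, the color-dressed recursion takes
$O(3^n)$ operations~\cite{Comix}. Sums over states are much more
expensive. For the exact SU(3) color sum of $n$ gluons, the best bound
known to us is $O(17^n)$, obtained by Bolinder, Frederix and Sj\"odahl
with multiplet bases~\cite{BFS}. Fourier methods on the symmetric
group~\cite{FHS,pyAmpliCol} are faster at present multiplicities but scale
factorially, and a further implementation is given
in~\cite{Chargeishvili}. Zhang~\cite{Zhang} has shown that the exact sum
contains the permanent as a limit. He also gives a polynomial-time
approximation, restricted to maximally helicity-violating amplitudes with
strongly ordered angles.

Our starting point is the fast subset convolution of Bj\"orklund,
Husfeldt, Kaski and Koivisto~\cite{BHKK}. It replaces $3^n$ by $2^n$ in
combinatorial recursions of the same shape~\cite{BHKK,DPconv}, and has
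been extended to elements with several states~\cite{vanRooij} and to
anticommuting elements with one state~\cite{Wlodarczyk}. In a study of
soft-gluon currents, Liu, Liu and Zhang~\cite{LLZ} have remarked that some
of their sums are subset convolutions, for which the base 3 is not a lower
bound. Here we construct a transform which handles sums over states and
Fermi statistics together, apply it to the whole matrix element of a
general model, and combine it with a sharper bound on the sampling of
external states.

\section{New developments}

If $d$ states are kept for an external leg, the usual recursion pays a
factor $2d+1$ for that leg, even when all currents are reused. The results
of this paper are:
\begin{itemize}
\item Exact evaluation of all amplitudes with a factor $d+1$ per boson and
less than $d+2$ per fermion (Result~\ref{r:exact})
\item A factor $d+1$ also for fermions with $d\ge6$, which includes quarks
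summed over color and helicity (Result~\ref{r:quarks})
\item An estimate of the summed square with guaranteed relative error,
with a factor below 3.06 per boson for any gauge group
(Result~\ref{r:sample})
\item Single-diagram channel weights in $O(n^2 2^n)$ operations, without a
list of diagrams
\end{itemize}
Table~\ref{tab:cost} gives the numbers for QCD. The derivations follow
below.

\begin{table}
\begin{tabular}{lrrrr}
\hline
Leg and sum & $d$ & Usual & Exact & Estimate\\
\hline
Boson, none     & 1  & 3  & 2    & --\\
Gluon, helicity & 2  & 5  & 3    & 2.43\\
Gluon, color    & 8  & 17 & 9    & 2.88\\
Gluon, both     & 16 & 33 & 17   & 2.96\\
Fermion, none   & 1  & 3  & 2.65 & --\\
Quark, helicity & 2  & 5  & 3.75 & 3.21\\
Quark, color    & 3  & 7  & 4.80 & 3.45\\
Quark, both     & 6  & 13 & 7    & 3.73\\
\hline
\end{tabular}
\caption{Growth factor of the operation count per external leg, for the
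usual recursion, the exact algorithms and the estimate. Decimals are
rounded up.}
\label{tab:cost}
\end{table}

\subsection{Off-shell currents}

By a model we mean a finite list $\phi$ of commuting and anticommuting
field components, with an interaction Lagrangian which is a polynomial in
the fields and their derivatives. We write the field equations as
$\Delta^{-1}\phi=F(\phi)$, where every term of $F$ is at least quadratic.
The propagators $\Delta$ are treated as given finite matrices which do not
mix bosons with fermions, so any prescription for the widths is allowed.
We count arithmetic operations on complex numbers. Constants in $O(\cdot)$
may depend on the model, but not on $n$.

Leg $i$ has incoming momentum $p_i$ and $d_i$ wave functions $w_{ih}$,
where $d_i$ is at most the number of field components. The label $h$ can
run over helicities, colors, or species of equal mass. Put $N=n-1$. To
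each state of a leg $i\le N$ we attach a symbol $e_{ih}$, which is even
for a boson and odd for a fermion. Odd symbols anticommute, even symbols
commute with everything, and the product of two symbols of the same leg
is zero.

A monomial $e_x$ is specified by a set $S$ of legs and one state for each
of them, and is written in increasing order of the legs. It has degree
$|x|=|S|$ and parity $\pi(x)\in\{0,1\}$. The empty monomial is denoted by
$x=0$. We define $\mu$ by
$$
e_xe_y=\sum_z\mu(x,y,z)\,e_z ,
$$
and write $u_k$ for the part of degree $k$ of $u=\sum_xu(x)e_x$.

The off-shell currents are the coefficients of the iterative solution of
the field equations~\cite{BG,ALPHA,RS},
$$
\Phi_1=\sum_{i,h}w_{ih}e_{ih},\qquad \Phi_k=\Delta\,F(\Phi)_k ,
$$
for $2\le k<N$. Here a derivative multiplies $e_x$ by
$-i\sum_{j\in S}p_j$, and $\Delta$ multiplies it by the propagator
$\Delta(S)$. The coefficient of $e_{1h_1}\cdots e_{Nh_N}$ in
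$w_{nh_n}\cdot F(\Phi)$ is the amplitude $M(h_1,\dots,h_n)$. Up to a
conventional phase, it is the sum of all tree diagrams with their relative
signs.

It is convenient to have only products of two factors. Let the vector $U$
list the components of $\Phi$, those of their derivatives which occur in
$F$, and the partial products $f_1\cdots f_j$, $2\le j<s$, of every term
$f_1\cdots f_s$ of $F$. Let $Q(U,U)$ list the products
$(f_1\cdots f_{j-1})f_j$, $2\le j\le s$. Then $Q$ is bilinear, $F$ is
linear in $Q$, and the recursion becomes
\begin{equation}\label{eq:rec}
U=W+L\,Q(U,U),\qquad M=\ell\,Q(U,U)_N .
\end{equation}
The source $W$ has degree one. The operator $L$ multiplies the coefficient
of $e_x$ by a matrix $L(S)$ made of couplings, momenta and $\Delta(S)$,
and we set $L(S)=0$ for $|S|=N$. There is one row vector $\ell$ for each
state of leg $n$. The lengths of $U$ and $Q$ depend only on the model, and
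each of their components has a definite parity.

In a product evaluated term by term, leg $i$ is either absent or appears
in one of $d_i$ states in one of the two factors. This gives
$\prod_i(2d_i+1)$ terms, which accounts for both $3^n$ and $17^n$.

\subsection{Exact sums over states}

To avoid this enumeration we divide the first $N$ legs into blocks of
three kinds, and give each block a size:
\begin{enumerate}
\item One leg with $d$ bosonic states has size $d+1$.
\item One leg with $d$ states of any parity has size $d+2$.
\item Two legs with $d$ and $d'$ fermionic states have size
$(d+2)(d'+2)-2$.
\end{enumerate}
Any two fermions can be paired, whatever their flavors. The second kind
serves for an unpaired fermion, or for a jet label which contains both
quarks and gluons.

\begin{result}\label{r:exact}
Let $R$ be the product of the block sizes. For any recursion of the
form~\eqref{eq:rec}, all amplitudes $M(h_1,\dots,h_n)$, and hence
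$\|M\|^2=\sum_h|M(h)|^2$, can be computed in $O(n^2R)$ operations, storing
$O(nR)$ numbers.
\end{result}

The idea is to replace the product of currents by a pointwise product of
arrays of length $R$. This creates unwanted terms in which a leg is used
twice, but these have too low a degree and can be discarded.

A \emph{table} for a block consists of a set of points $r$, each with a
parity $\sigma(r)$, and three arrays $a(r,x)$, $b(r,y)$, $c(z,r)$, where
$x,y,z$ are monomials of the block. With
$$
\tau(x,y,z)=\sum_r c(z,r)\,a(r,x)\,b(r,y),
$$
we require
\begin{align}
c(z,r)&=0 &&\text{if }\sigma(r)\ne\pi(z),\label{eq:par}\\
\tau(x,y,z)&=\mu(x,y,z) &&\text{if }|z|\ge|x|+|y|.\label{eq:top}
\end{align}

\begin{lem}\label{l:tables}
Each block has a table whose number of points is the size of the block.
The entries are $0$ or $\pm1$, with at most four non-zero entries in each
row.
\end{lem}

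\begin{pf}
We build all tables from one elementary pattern, which is a form of an
identity of Strassen~\cite{Strassen}. For a set $H$ of monomials of degree
one, let $r,x,y,z$ run over $\{0\}\cup H$. Put $a(r,x)=b(r,x)=1$ if
$x\in\{0,r\}$, and zero otherwise. For $h\in H$ put
$$
c(0,r)=\delta_{r0},\qquad c(h,r)=\delta_{rh}-\delta_{r0}.
$$
Then $\tau=1$ when $(x,y,z)$ is one of
\begin{equation}\label{eq:four}
(0,0,0),\quad(h,0,h),\quad(0,h,h),\quad(h,h,h),
\end{equation}
and $\tau=0$ otherwise. Only the last case differs from $\mu$, and it has
$|z|<|x|+|y|$.

For a block of the first kind, use the pattern with all points even.

For the second kind, use one pattern with even points for the bosonic
states, and one with odd points for the fermionic states. In each pattern
the entries for monomials outside $\{0\}\cup H$ are zero, and at the odd
points we set $c(0,r)=0$. There are $d+2$ points. Each $z$ is produced by
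exactly one pattern, so \eqref{eq:par} and \eqref{eq:top} hold.

For the third kind, call the symbols of the earlier leg $e_h$ and those of
the later leg $e'_{h'}$. The odd points form one pattern, where $H$
contains all $d+d'$ symbols, again with $c(0,r)=0$ and with zero entries
for monomials of degree two. This gives \eqref{eq:top} for $|z|=1$.

The even points form the tensor product of the patterns of the two legs,
with two changes. We set $c(z,r)=0$ for $|z|=1$, and we reverse the sign
of $a(r,x)$ when $e_x$ is a single symbol $e'_{h'}$. The case $z=0$ is
immediate. For $e_z=e_he'_{h'}$, the list~\eqref{eq:four} shows that
$\tau$ vanishes unless each of these two symbols occurs in $x$ or $y$. If
$|x|+|y|\le2$, each then occurs exactly once, and $(e_x,e_y)$ is one of
$$
(e_z,1),\quad(1,e_z),\quad(e_h,e'_{h'}),\quad(e'_{h'},e_h).
$$
The values of $\tau$ are $1,1,1,-1$, as required. The number of points is
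$(d+d'+1)+(d+1)(d'+1)$, which is the size of the block.
\end{pf}

The signs between different blocks remain. They depend on both factors of
a product, and so seem to forbid a separate transform of each factor.
Condition~\eqref{eq:par} removes this obstacle: a point knows the parity
of the output, so the parity of the first factor determines that of the
second.

Number the legs so that the blocks $I=1,2,\dots$ are consecutive. Let
$x_I$ be the part of $x$ in block $I$, let $r=(r_1,r_2,\dots)$, and define
\begin{align*}
s(r,x)&=\sum_{I>J}\pi(x_I)\big[\pi(x_J)+\sigma(r_J)\big],\\
A(r,x)&=(-1)^{s(r,x)}\prod_Ia_I(r_I,x_I),\\
B(r,y)&=\prod_Ib_I(r_I,y_I),\\
C(z,r)&=\prod_Ic_I(z_I,r_I).
\end{align*}

\begin{lem}\label{l:transform}
Whenever $|z|=|x|+|y|$,
\begin{equation}\label{eq:global}
\sum_rC(z,r)A(r,x)B(r,y)=\mu(x,y,z).
\end{equation}
Each of the matrices $A$, $B$ and $C$ can be applied to a vector in
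$O(nR)$ operations.
\end{lem}

\begin{pf}
Sorting the symbols of $e_xe_y$ into blocks gives
$$
\mu(x,y,z)=(-1)^{\sum_{I>J}\pi(x_I)\pi(y_J)}\prod_I\mu_I ,
$$
where $\mu_I=\mu(x_I,y_I,z_I)$. On the left of \eqref{eq:global},
condition~\eqref{eq:par} lets us replace $\sigma(r_J)$ by $\pi(z_J)$. The
sign then leaves the sum, which factorizes into
$$
(-1)^{\sum_{I>J}\pi(x_I)[\pi(x_J)+\pi(z_J)]}\prod_I\tau_I .
$$
If some block has $|z_I|>|x_I|+|y_I|$, then $\tau_I=\mu_I=0$ and both
sides vanish. Otherwise $|z|=|x|+|y|$ forces equality in every block, so
$\tau_I=\mu_I$ for all $I$. If none of these is zero, then
$\pi(x_J)+\pi(z_J)\equiv\pi(y_J)$ modulo 2, and the signs agree.

The matrices are applied one block at a time, as in Yates'
algorithm~\cite{Yates}. No block has more monomials than points, so every
intermediate array has at most $R$ entries. By Lemma~\ref{l:tables}, each
new entry takes at most three additions. For $A$, the part of the sign
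which depends only on $x$ is applied at the start. The blocks are then
treated in increasing order. When block $I$ is reached, the array is
indexed by $(r_1,\dots,r_{I-1},x_I,x_{I+1},\dots)$, so the sign
$(-1)^{\pi(x_I)\sum_{J<I}\sigma(r_J)}$ can be applied entry by entry
before $a_I$.
\end{pf}

We can now prove Result~\ref{r:exact}. Start from $U_1=W$, and suppose
that the arrays $AU_j$ and $BU_j$ have been stored for all $j<k$. At each
of the $R$ points, form
$$
q_k(r)=\sum_{j=1}^{k-1}Q\big((AU_j)(r),(BU_{k-j})(r)\big),
$$
where $Q$ now acts on vectors of ordinary numbers. By \eqref{eq:global},
the part of degree $k$ of $Cq_k$ is $Q(U,U)_k$. Multiplication by $L$
gives $U_k$, whose two transforms are stored in turn. At $k=N$ we multiply
by $\ell$ instead. Each step costs $O(nR)$ and there are $N-1$ steps,
which proves the result.

For gluons at fixed helicities $d=8$, and the exact color sum takes
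$O(n^29^n)$ operations. No color decomposition has been used, so sextets
and other color structures of New Physics models need no special
treatment.

For fixed states, with $n_b$ bosons and $n_f$ fermions, the cost is
\begin{equation}\label{eq:single}
O\big(n^2\,2^{n_b}\,7^{n_f/2}\big).
\end{equation}
The Grassmann product of W{\l}odarczyk~\cite{Wlodarczyk} has growth factor
$2^{\omega/2}$, where $\omega\ge2$ is the exponent of matrix
multiplication, and this is asymptotically better than $\sqrt7$. Repeating
it for every assignment of states, however, costs at least $2d$ per
fermion, which exceeds our $\sqrt{(d+2)^2-2}$ for all $d\ge2$.

\subsection{Quarks}

In Result~\ref{r:exact}, a quark with six states costs
$\sqrt{62}\approx7.87$, while a boson with six states costs 7. This
difference can be removed by never constructing the currents which contain
more than two thirds of the quarks.

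\begin{result}\label{r:quarks}
Suppose that no leg mixes bosonic and fermionic states. Let $R'$ contain a
factor $d_i+2$ for each fermion with $d_i<6$, and a factor $d_i+1$ for
every other leg $i\le N$. All amplitudes can be computed in $O(n^4R')$
operations.
\end{result}

\begin{pf}
Mark the fermions with $d_i\ge6$ among the first $N$ legs, and let $m$ be
their number. For $m\le1$, Result~\ref{r:exact} with one leg per block is
enough, so let $m\ge2$. The \emph{weight} of a monomial is its number of
marked legs. We call the monomial light if its weight is at most $2m/3$,
and heavy otherwise.

We first bound the cost of a product $uv$. Consider its coefficients at
the monomials whose fermionic legs form a given set $G$. In a contributing
term $e_xe_y$, the fermions of $y$ are those of $G$ which are missing from
$x$. The reordering sign thus depends on $x$ alone and can be absorbed in
$u$. We may then treat the legs in $G$ as bosons and drop the other
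fermions. By Lemma~\ref{l:transform}, applied degree by degree, these
coefficients cost $O(n^2)$ times the product of $d_i+1$ over the bosons
and $G$.

Now sum over the sets $G$ of light monomials. Each unmarked fermion gives
a factor $(d_i+1)+1$. Of the marked fermions, $g\ge m/3$ are absent, and
each absent one saves a factor of at least 7. The total is at most
$O(n^2R')$ times
$$
\sum_{g\ge m/3}\binom mg7^{-g}
\le\Big(\frac27\Big)^{m/3}\Big(\frac32\Big)^{m}
=\Big(\frac{27}{28}\Big)^{m/3}.
$$
Hence the light part of a product costs $O(n^2R')$. So does the part of
degree $N$, which involves only one set $G$. It remains to obtain $M$ from
$O(n^2)$ products of these two types.

Split $U=U^<+U^>$ into light and heavy parts. The light part of a product
depends only on the light parts of its factors, so $U^<$ follows
from~\eqref{eq:rec} with $O(n)$ light products. Let $Z$ and $Z^0$ be the
heavy parts of $Q(U,U)$ and $Q(U^<,U^<)$. Since $W$ is light, $U^>=LZ$.
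Two heavy monomials always share a leg, so $Q(U^>,U^>)=0$. In the mixed
terms $U^>$ can be moved to the right, since all components have definite
parity. Therefore
$$
Z=Z^0+K\,(LZ),
$$
where $K$ is a matrix whose entries are linear in $U^<$.

We solve the transposed equation instead. Define a row vector $Y$ by
$$
Y=\ell+(YK)\bar L .
$$
Here $\bar L$ discards monomials of weight at least $m/3$, and multiplies
the coefficient of any other monomial from the right by $L(\bar S)$, where
$\bar S$ is the complement of its set of legs in $\{1,\dots,N\}$. As $K$
has no term of degree zero, $Y$ is found degree by degree with $O(n)$
light products.

In degree $N$ the set $S$ combines only with $\bar S$, and $S$ has weight
below $m/3$ exactly when $\bar S$ is heavy. It follows that
\begin{align*}
(YZ)_N&=\ell Z_N+\big(YK\,(LZ)\big)_N\\
&=M+(YZ)_N-(YZ^0)_N ,
\end{align*}
and so
$$
M=(YZ^0)_N=\big(Y\,Q(U^<,U^<)\big)_N .
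$$
Split the three factors in the last expression by weight. There are
$O(n^2)$ triples of weights with sum $m$. In each triple the two smallest
weights add up to at most $2m/3$. We multiply these two factors first,
which is a light product, and then take the part of degree $N$ of the
product with the third.
\end{pf}

\subsection{Random states}

In event generation the sum over states is often replaced by an average
over random color and polarization vectors~\cite{DKP}. The question is
then how many samples are needed at a given phase space point. For
independent vectors on complex spheres, the variance bound of Meyer and
Avron~\cite{MA} gives a factor $2d/(d+1)$ per leg. The variance can be
dominated by rare samples, however, and fewer samples are in fact enough.

Assume again that no leg mixes bosons and fermions. For each $i\le N$,
draw $v_i$ independently and uniformly from the sphere of radius
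$\sqrt{d_i}$ in $\mathbb C^{d_i}$, and give leg $i$ the single wave
function $\sum_hv_{ih}w_{ih}$. Let $X$ be the resulting squared amplitude,
summed over the states of leg $n$. The amplitude is linear in each $v_i$,
and $\E\,v_{ih}v_{ih'}^*=\delta_{hh'}$, so $\E X=\|M\|^2$. The cost of one
sample is given by~\eqref{eq:single}. Define
$$
\kappa(d)=\ln d-\sum_{j=2}^d\frac1j,\qquad
\kappa=\sum_{i=1}^N\kappa(d_i).
$$

\begin{result}\label{r:sample}
Let $0<\epsilon<1$ and $\lambda=\sqrt{\frac43N\ln(16/\epsilon)}$. For any
amplitude $M$, the mean of
$$
N_s\ge32\,\epsilon^{-2}\,e^{\kappa+\lambda}
$$
independent samples of $X$ differs from $\|M\|^2$ by at most
$\epsilon\|M\|^2$, with probability at least $3/4$.
\end{result}

The proof combines a moment inequality, of the type known for Husimi
distributions~\cite{Sugita}, with the truncation used by Chatterjee and
Diaconis for importance sampling~\cite{CD}.

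\medskip
\begin{pf}
The case $M=0$ is trivial, so normalize to $\|M\|=1$. Let $v$ be one of
the random vectors, of dimension $d\ge2$, and let $\alpha$ be a unit
vector. The variable $\xi=|\alpha\cdot v|^2/d$ has density
$(d-1)(1-\xi)^{d-2}$ on $[0,1]$. For $t>0$ this gives
$$
g_d\equiv\E\,|\alpha\cdot v|^{2+2t}=d^{\,t}\prod_{j=2}^d\frac1{1+t/j},
$$
which also holds for $d=1$. From $\ln(1+u)\ge u-u^2/2$ for $u\ge0$, and
$\sum_{j\ge2}j^{-2}<2/3$, we get
$$
\ln g_d\le t\,\kappa(d)+t^2/3 .
$$
For arbitrary vectors $\alpha_j$, the triangle inequality in $L^{1+t}$
now gives
$$
\E\Big(\sum_j|\alpha_j\cdot v|^2\Big)^{1+t}
\le g_d\Big(\sum_j\|\alpha_j\|^2\Big)^{1+t}.
$$
We apply this to one leg after the other, with the remaining random
vectors held fixed. Each application replaces a random vector by the sum
over the states of its leg, so
$$
\E X^{1+t}\le\exp(t\kappa+Nt^2/3).
$$

Put $\Lambda=e^{\kappa+\lambda}$ and write $X=X'+X''$, where $X'=X$ if
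$X\le\Lambda$ and $X'=0$ otherwise. With $t=3\lambda/(2N)$,
$$
\E X''\le\Lambda^{-t}\,\E X^{1+t}\le e^{-3\lambda^2/(4N)}=\epsilon/16 .
$$
By Markov's inequality, the sample mean of $X''$ exceeds $\epsilon/2$ with
probability at most $1/8$. The variance of $X'$ is at most
$\Lambda\,\E X=\Lambda$. By Chebyshev's inequality, its sample mean
differs from $\E X'$ by more than $\epsilon/2$ with probability at most
$4\Lambda/(N_s\epsilon^2)\le1/8$. Finally, $1-\epsilon/16\le\E X'\le1$ and
$X''\ge0$. Outside the two exceptional events, the mean of $X$ therefore
lies between $1-\epsilon$ and $1+\epsilon$.
\end{pf}

Taking the median of $O(\ln(1/\delta))$ such means lowers the failure
probability to $\delta$. At fixed $\epsilon$ we have
$\lambda=O(\sqrt n)$, so the cost grows by $2e^{\kappa(d)}$ per boson and
$\sqrt7\,e^{\kappa(d)}$ per fermion. Since $\kappa(d)<1-\gamma_E$, where
$\gamma_E$ is Euler's constant, these factors stay below 3.06 and 4.04
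however many states there are.

For gluons, $2e^{\kappa(16)}=2.959\ldots$ The full sum over colors and
helicities is thus obtained to any fixed relative accuracy in $O(2.96^n)$
operations. The variance bound together with the usual recursion would
give the base $96/17\approx5.65$. Our estimate is slower than the
polynomial one of~\cite{Zhang}, but it needs no condition on angles or
helicities.

\subsection{Decay chains, channels and dipoles}

The algorithms return amplitudes for arbitrary wave functions, so they can
be combined with the density matrix treatment of decays~\cite{MadSpin2}.
Fix the assignment of final particles to the resonances of a chain. A
decay is a process whose last leg is the resonance. Its currents $J$ give
the positive matrix $\sum JJ^\dagger$, summed over the states of the decay
products. Diagonalizing this matrix writes it as $\sum_hw_hw_h^\dagger$,
which defines the states of the resonance as a leg of the parent process.
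The costs of production and decay then add, and each is bounded by
Result~\ref{r:exact}.

Single-diagram-enhanced integration~\cite{MadEvent} assigns to the channel
of a diagram $D$ the fraction $\|M_D\|^2/\sum_{D'}\|M_{D'}\|^2$ of the
integrand. The denominator has factorially many terms, but it also obeys a
recursion. For each species and each set $S$, sum $J_D\otimes J_D^*$ over
all subdiagrams $D$ on $S$ and over their external states. Removing the
last vertex of $D$ shows that these sums are the currents of a doubled
model, with propagators $\Delta\otimes\Delta^*$, vertices $V\otimes V^*$
and one wave function $\sum_hw_{ih}\otimes w_{ih}^*$ per leg. The doubled
vertices are polynomial in the momenta. All Fermi signs are squared, so
the vertices are symmetric and every leg is bosonic. Result~\ref{r:exact}
therefore gives the denominator, summed over all colors and helicities, in
$O(n^22^n)$ operations.

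Dipole subtraction~\cite{CS,MadDipole} requires Born matrix elements with
color and spin operators inserted on two legs. Once all amplitudes are
known at the mapped momenta, such an insertion costs $O(\prod_id_i)$. The
exact column of Table~\ref{tab:cost} thus also applies to the complete set
of $O(n^3)$ dipoles.

\subsection{Precision and limitations}

The transforms rely on cancellations, which may be severe in
floating-point arithmetic. They do not hide an exponential cost, however.
Suppose that the entries of $W$, $L(S)$ and $\ell$ are given as
fixed-point numbers with $\beta$ bits. A coefficient of $U_k$ is a sum of
at most $k!\,2^{O(k)}$ products of $2k-1$ entries, one for each binary
tree with labeled leaves and each choice of components. Up to a known
power of two, its real and imaginary parts are integers with
$O(k(\beta+\log k))$ bits. The algorithm of Result~\ref{r:exact} has no
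divisions, and each transform adds only $O(n)$ bits. It can therefore be
run without any rounding on integers with $O(n(\beta+\log n))$ bits.

For a single bosonic amplitude, the base 2 cannot be lowered as long as
the propagators are independent inputs. In $\phi^3$ theory the amplitude
is a sum of products of propagators with equal coefficients, and each of
the $2^{n-1}-n-1$ sets with $2\le|S|<N$ occurs in some diagram. If all
propagators equal 1, changing any one of them to 2 changes the amplitude,
so an exact algorithm has to read them all. We make no claim of optimality
for the sums over states.

All our results are asymptotic operation counts, and we report no
implementation or timings. Existing programs profit from currents which
vanish by color or chirality conservation, which our transforms do not
exploit, and the memory needed for exact color sums is large. In the
comparison of~\cite{FHS}, a factorial method is faster than the
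exponential multiplet recursion from six to eleven gluons. The
multiplicity at which the present algorithms become faster in practice
remains to be determined.

\section{Conclusions}

The growth rates of the usual off-shell recursion can be lowered without
dropping any diagram or approximating the color algebra. For gluons the
base falls from 3 to 2 for one amplitude, from 5 to 3 for the helicity
sum, from 17 to 9 for the color sum and from 33 to 17 for both. The same
construction applies to any model with polynomial interactions, including
identical fermions, and it supplies the ingredients for decay chains,
channel weights and dipole subtraction. When a fixed relative accuracy is
enough, the complete sum for gluons has a base below 3.

The natural next step is an implementation, together with a study of its
floating-point stability. It is also open whether the exact summed square
can be computed in fewer operations than there are independent amplitudes.

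\end{document}
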